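\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Ques}[Thm]{Question}

\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\newcommand{\cc}{\mathbf{c}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\De}{\Delta}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}

\title{Upper bounds for the cd-index of Bruhat intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Reading conjectured that, among the Bruhat intervals of length $r$ whose top element has length $n$, the cd-index is maximised by a dual stacked polytope.
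We prove this for $r \leq 4$ and disprove it for every $r \geq 5$.
Using special matchings, we show that the dual cyclic polytope provides a valid bound, even for intervals in zircons.
We then determine the order of growth in $n$ of the maximum of each cd-coefficient over all Coxeter groups.
The largest exponent that occurs is $\lfloor r/3 \rfloor$, and the same exponent governs the sizes of the intervals and the coefficients of their Kazhdan--Lusztig polynomials.
\end{abstract}

\maketitle

\section{Introduction} \label{se:intro}

The cd-index of an eulerian poset is a polynomial in two non-commuting variables which records how many chains pass through each set of ranks.
It goes back to Fine and to Bayer and Klapper~\cite{B-K}.
Intervals in the Bruhat order on a Coxeter group are eulerian, and the study of their cd-indices was initiated by Reading~\cite{Reading}.
He conjectured a lower and an upper bound.
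The lower bound, non-negativity, is now a special case of a theorem of Karu~\cite{Karu}.

To state the upper bound, say that a Bruhat interval $[u,v]$ has \emph{type} $(n,r)$ if $\ell(v)=n$ and $\ell(v)-\ell(u)=r$.
Reading constructed intervals of type $(n,r)$ that are face lattices of dual stacked $(r-1)$-polytopes with $n$ facets.
He conjectured that they maximise every coefficient of the cd-index among all intervals of this type in all Coxeter groups; see \cite[Section~7]{Reading} or Bayer's survey~\cite{Bayer}.
For $n=r$, this follows from the results of Reading and Karu. To our knowledge, the general case has remained open.

For fixed $r$, the conjecture predicts that the coefficients grow at most linearly in $n$.
In finite Coxeter groups they are bounded, since Dyer~\cite{Dyer_graph} proved that only finitely many posets occur as intervals of a given length.
Barkley and Gaetz~\cite{B-G} recently extended this finiteness to affine groups and showed that it fails beyond them.

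We settle Reading's conjecture and find the correct orders of magnitude.
Our first main result, Theorem~\ref{th:cyclic}, says that the bound holds if stacked polytopes are replaced by cyclic ones.
This proves the conjecture for $r \leq 4$. For every $r \geq 5$, however, it is false.
Our second main result, Theorem~\ref{th:growth}, determines the maximum of each individual coefficient up to a factor which depends only on $r$.
It has order $n^\eps$ for an explicit integer $\eps \leq \lfloor r/3 \rfloor$.
When $r \geq 6$, all but three of the maxima grow at least quadratically.

The method comes from Abdallah, Hansson, and Hultman~\cite{A-H-H}, who built on \cite{Reading}.
They recover a poset with a special (partial) matching $M$ from the product of $[\hat0,M(\hat1)]$ and a two-element chain by local identifications, and they control the PL topology of each step by exchanging one ball for another.
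We iterate their construction all the way from a boolean lattice, restrict it to an order filter, and run the ball exchange backwards.
This exhibits every interval as a quotient of the dual of a simplicial sphere on at most $n$ vertices.
The same identifications, applied to products of polygons, give the lower bounds in Theorem~\ref{th:growth}.
For the matching upper bounds, we combine the lifting property with a packing argument for roots which is uniform over all Coxeter groups.

Section~\ref{se:prel} collects the results that we quote.
The local identifications, called zippings, are studied in Section~\ref{se:zip} and applied to special matchings in Section~\ref{se:sm}.
In Section~\ref{se:prefix}, we count chains in Bruhat intervals.
The main results are deduced in Section~\ref{se:main}, and an application to Kazhdan--Lusztig polynomials is given in Section~\ref{se:kl}.
Some open questions end the paper.

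\section{Preliminaries} \label{se:prel}

\subsection{PL topology}

All simplicial complexes are finite, and $\{\emptyset\}$ counts as a sphere.
Links in PL spheres and joins of PL spheres are PL spheres, and the cone over a PL sphere is a PL ball bounded by that sphere.
We also need the following standard facts; see \cite{Hudson} or \cite[Section~2.3]{A-H-H}.

\begin{Lemma} \label{le:PL}
${}$
\begin{itemize}
\item[(i)] If two PL $d$-balls intersect in a PL $(d-1)$-ball which lies in both boundaries, their union is a PL $d$-ball.
\item[(ii)] If two PL $d$-balls intersect in their common boundary, their union is a PL $d$-sphere.
\item[(iii)] Deleting a vertex from a PL $d$-sphere leaves a PL $d$-ball whose boundary is the link of the vertex.
\end{itemize}
\end{Lemma}

\subsection{Posets and the cd-index}

Let $P$ be a finite poset with minimum $\hat0$ and maximum $\hat1 \neq \hat0$. Put $\ol{P}=P-\{\hat0,\hat1\}$, and let $\De(\cdot)$ denote the order complex.
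Call $P$ \emph{spherical} if $\De(\ol{P})$ is a PL sphere.
In that case $P$ is graded, and its intervals of positive length are spherical because their proper parts give links in $\De(\ol{P})$.
In particular, $P$ is eulerian.

Suppose $P$ is spherical of rank $r$.
For $T \subseteq \{1,\ldots,r-1\}$, let $f_T$ be the number of chains whose set of ranks is $T$, and define the numbers $h_T$ by $f_T=\sum_{U \subseteq T} h_U$.
Let $m_T$ be the word of length $r-1$ in non-commuting variables $\mathbf{a}$ and $\mathbf{b}$ which has $\mathbf{b}$ in the positions given by $T$.
Then $\sum_T h_Tm_T$ is a polynomial in $\cc=\mathbf{a}+\mathbf{b}$ and $\dd=\mathbf{ab}+\mathbf{ba}$. This is the \emph{cd-index} $\Psi(P)$.
It is homogeneous of degree $r-1$, where $\dd$ has degree $2$ and occupies two consecutive positions.
Dualising $P$ reverses all monomials.
The coefficient of $\dd\cc^{r-3}$ is the number of atoms minus two.
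Inequalities between cd-polynomials are meant coefficientwise.

Face lattices are taken to include $\hat0$ and $\hat1$.
We write $B_n$ for the boolean lattice of rank $n$, $\two$ for $B_1$, $G_m$ for the face poset of an $m$-gon, and $C(n,d)$ for the face lattice of the cyclic $d$-polytope with $n$ vertices.
Products and intervals of face lattices of polytopes are again such lattices.

\begin{Lemma} \label{le:cd}
${}$
\begin{itemize}
\item[(i)] If $P$ is spherical, then $\Psi(P) \geq 0$.
\item[(ii)] In the cd-index of a $d$-polytope, every monomial of degree $d$ has coefficient at least $1$.
\item[(iii)] If $P$ is the face lattice of a simplicial $(d-1)$-sphere on at most $n$ vertices, where $d \geq 2$, then $\Psi(P) \leq \Psi(C(n,d))$.
\end{itemize}
\end{Lemma}

Part (i) is due to Karu~\cite{Karu}.
Part (ii) holds for the simplex, which minimises the cd-index by a theorem of Billera and Ehrenborg~\cite{B-E}.
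Part (iii) combines two theorems of Stanley: $\Psi(P)$ is a linear function of the $h$-vector with non-negative coefficients \cite{Stanley_cd}, and the cyclic polytope maximises the $h$-vector \cite{Stanley_UBT}.

\subsection{Coxeter groups}

We refer to \cite{B-B,Humphreys} for the basic theory.
Let $(W,S)$ be a Coxeter system with length function $\ell$ and Bruhat order $\leq$.
Bruhat intervals of positive length are spherical \cite{B-W}.
For a fixed $s \in S$, write $x^+$ and $x^-$ for the larger and the smaller of $x$ and $sx$.
The \emph{lifting property} says that $x \mapsto x^+$ and $x \mapsto x^-$ are order-preserving.

Let $\Phi$ be the root system of the geometric representation, with invariant form $\langle\cdot,\cdot\rangle$ such that roots have norm $1$. The reflection in $\beta$ is $s_\beta$.
Two distinct reflections $s_\alpha$ and $s_\beta$ generate a finite group if and only if $|\langle\alpha,\beta\rangle|<1$.
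The inversion set of $w$ is
\[
N(w)=\{\beta \in \Phi^+ \mid w^{-1}\beta \notin \Phi^+\}=\{\beta \in \Phi^+ \mid s_\beta w<w\}.
\]
Call $z$ a \emph{prefix} of $u$ if $\ell(z)+\ell(z^{-1}u)=\ell(u)$, or, equivalently, $N(z) \subseteq N(u)$.

\begin{Lemma}[Dyer~\cite{Dyer_reflection,Dyer_graph}] \label{le:dyer}
Let $W'$ be a subgroup generated by $k$ reflections, and let $\Phi'=\{\beta \in \Phi \mid s_\beta \in W'\}$.
\begin{itemize}
\item[(i)] The group $W'$ is a Coxeter group of rank at most $k$ with positive roots $\Phi' \cap \Phi^+$. The product of two of its simple roots is $-\cos(\pi/m)$ if the corresponding label $m$ is finite, and at most $-1$ otherwise.
\item[(ii)] There is a map $w \mapsto w'$ from $W$ to $W'$ which commutes with left multiplication by $W'$, such that $N(w) \cap \Phi'$ is the inversion set of $w'$ in $W'$.
\end{itemize}
Moreover, the roots in a plane spanned by two roots are the roots of a dihedral reflection subgroup.
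\end{Lemma}

The next lemma is \cite[Proposition~2.1]{Dyer_graph}. The isomorphism in it is given by the map in (ii), which does not increase lengths.

\begin{Lemma} \label{le:rank}
Every Bruhat interval of type $(n,r)$ is isomorphic to an interval of type $(n',r)$, with $n' \leq n$, in a Coxeter group of rank at most $r$.
\end{Lemma}

\section{Zippings} \label{se:zip}

In this section, all posets are finite and have $\hat0$ and $\hat1$.

\begin{Defn}[\cite{Reading,A-H-H}] \label{de:zipper}
A \emph{proper zipper} in $P$ is a triple $(x,y,z)$ of distinct elements, with $z \neq \hat1$, such that $z$ covers exactly $x$ and $y$, $z$ is the join of $x$ and $y$, and $[\hat0,x)=[\hat0,y)$.
\emph{Zipping} it produces the poset $P'$ in which the three elements are replaced by a single element $x'$.
Here $a<x'$ if $a<x$, and $x'<a$ if $x<a$ or $y<a$; the order among the other elements is unchanged.
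\end{Defn}

The natural map $P \to P'$ is order-preserving.
Say that $P$ \emph{zips to} $R$ if $R$ is obtained from $P$ by a possibly empty sequence of zippings.

\begin{Thm}[\mbox{\cite[Theorems~4.6 and~4.7]{Reading}}] \label{th:reading}
If $P$ is spherical and $P'$ is obtained by zipping the proper zipper $(x,y,z)$, then $P'$ is spherical of the same rank, and
\[
\Psi(P)=\Psi(P')+\Psi([\hat0,x])\,\dd\,\Psi([z,\hat1]).
\]
\end{Thm}

By Lemma~\ref{le:cd}(i), it follows that $\Psi(P') \leq \Psi(P)$.
We need a partial converse to the topological assertion. Its proof reverses the ball exchange in the proof of \cite[Theorem~4.5]{A-H-H}.

\begin{Lemma} \label{le:unzip}
Suppose $P'$ is obtained from $P$ by zipping the proper zipper $(x,y,z)$.
If $P'$, $[x,\hat1]$, and $[y,\hat1]$ are spherical, then so is $P$.
\end{Lemma}

\begin{proof}
The open intervals $(\hat0,x)$ and $(\hat0,y)$ both coincide with the interval $(\hat0,x')$ of $P'$. Hence the joins
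\[
S_x=\De(\hat0,x)*\De(x,\hat1) \quad \text{and} \quad S_y=\De(\hat0,y)*\De(y,\hat1)
\]
are PL spheres. Let $A_x$ and $A_y$ be the cones over them with apices $x$ and $y$.
Since $z$ is the join of $x$ and $y$, we have $A_x \cap A_y=\De(\hat0,x)*\De[z,\hat1)$.
This is the star of $z$ in $S_x$ as well as in $S_y$.
By Lemma~\ref{le:PL}(i), $A=A_x \cup A_y$ is a PL ball.
Its boundary is the union of the deletions of $z$ from $S_x$ and from $S_y$, which is the link $L$ of $x'$ in $\De(\ol{P'})$.

The complex $E=\De(\ol{P}-\{x,y,z\})$ is the deletion of $x'$ from $\De(\ol{P'})$.
By Lemma~\ref{le:PL}(iii), it is a PL ball with boundary $L$.
Since $\De(\ol{P})=A \cup E$ and $A \cap E=L$, Lemma~\ref{le:PL}(ii) completes the proof.
\end{proof}

Next, we show that zippings are compatible with products.

\begin{Lemma} \label{le:product}
Suppose $P'$ is obtained from $P$ by zipping the proper zipper $(x,y,z)$. Then $P \times Q$ zips to $P' \times Q$ for every $Q$.
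If $P \times Q$ is spherical, then
\[
\Psi(P \times Q)=\Psi(P' \times Q)+\sum_{q \in Q}\Psi([\hat0,x] \times [\hat0,q])\,\dd\,\Psi([z,\hat1] \times [q,\hat1]).
\]
\end{Lemma}

\begin{proof}
For an order ideal $J \subseteq Q$, let $P_J=(P' \times J) \cup (P \times (Q-J))$.
Order it componentwise, where an element of $P'$ is compared with an element of $P$ by first mapping the latter to $P'$.
Thus $P_\emptyset=P \times Q$ and $P_Q=P' \times Q$.

Let $q$ be minimal in $Q-J$.
The elements $(x,q)$, $(y,q)$, and $(z,q)$ lie above the same elements of $P' \times J$, namely the pairs $(a,p)$ with $a \leq x'$ and $p<q$.
All other elements below them are in $P \times \{q\}$, and all elements above them are in $P \times (Q-J)$.
Therefore they form a proper zipper in $P_J$, and zipping it yields $P_{J \cup \{q\}}$.
In $P_J$, the interval below $(x,q)$ is isomorphic to $[\hat0,x] \times [\hat0,q]$, and the interval above $(z,q)$ is $[z,\hat1] \times [q,\hat1]$.
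Now let $q$ run through a linear extension of $Q$ and apply Theorem~\ref{th:reading}.
\end{proof}

\begin{Cor} \label{co:polygon}
If $m \geq 3$ and $Q$ is a single point or the face lattice of a polytope, then
\[
\Psi(G_m \times Q) \geq (m-2)\sum_{q \in Q}\Psi(\two \times [\hat0,q])\,\dd\,\Psi(\two \times [q,\hat1]).
\]
\end{Cor}

\begin{proof}
An edge and its two endpoints form a proper zipper in $G_m$, and zipping it gives $G_{m-1}$.
Apply Lemma~\ref{le:product} $m-2$ times, and use $\Psi(G_2 \times Q) \geq 0$.
\end{proof}

\section{Special matchings} \label{se:sm}

A \emph{special matching} on a poset is an involution $M$ such that $M(x)$ always covers or is covered by $x$, and such that $M(x)<M(y)$ whenever $y$ covers $x$ and $M(x) \neq y$ \cite{Brenti}.
A \emph{zircon} is a poset $Z$ in which the order ideal $Z_{\leq v}$ is finite and has a special matching for every non-minimal $v$ \cite{Marietti,A-H-H}.
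Zircons have rank functions, and each $Z_{\leq v}$ has a minimum; see \cite[Sections~6 and~8]{A-H-H}.
The Bruhat order is a zircon with rank function $\ell$, the matchings being given by multiplication by descents.

The following is the fixed point free case of \cite[Theorem~5.4]{A-H-H}. For multiplication by a descent, it is due to Reading~\cite[Theorem~5.5]{Reading}.

\begin{Thm} \label{th:convert}
If $M$ is a special matching on a finite poset $P$ with $\hat0$ and $\hat1$, then $[\hat0,M(\hat1)] \times \two$ zips to $P$.
\end{Thm}

An arbitrary interval in a zircon need not have a special matching. Nevertheless, it inherits a sequence of zippings from the order ideal which contains it.

\begin{Thm} \label{th:sphere}
Let $u<v$ in a zircon $Z$, with $\rk(v)=n$ and $\rk(v)-\rk(u)=r$.
There is a simplicial PL $(r-2)$-sphere $\Sigma$ on at most $n$ vertices such that the dual of the face lattice of $\Sigma$ zips to $[u,v]$.
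\end{Thm}

\begin{proof}
First, $B_n$ zips to $Z_{\leq v}$.
Indeed, let $M$ be a special matching on $Z_{\leq v}$.
By induction on $n$, $B_{n-1}$ zips to $Z_{\leq M(v)}$.
By Lemma~\ref{le:product}, $B_n=B_{n-1} \times \two$ zips to $Z_{\leq M(v)} \times \two$, which zips to $Z_{\leq v}$ by Theorem~\ref{th:convert}.

Let $B_n=P_0,P_1,\ldots,P_t=Z_{\leq v}$ be the resulting sequence.
All its members are spherical by Theorem~\ref{th:reading}.
Let $\pi_j: P_j \to P_t$ be the natural map, and define
\[
F_j=\{a \in P_j \mid \pi_j(a)>u\}.
\]
This is an order filter. Let $L_j$ be $F_j$ with a new minimum adjoined, so that $L_t \cong [u,v]$.

Consider the zipper $(x,y,z)$ which turns $P_j$ into $P_{j+1}$.
Its three elements have the same image under $\pi_j$, so either none or all of them belong to $F_j$.
In the former case, $L_j \cong L_{j+1}$.
In the latter case, they form a proper zipper in $L_j$, and zipping it yields $L_{j+1}$.
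Moreover, the intervals $[x,\hat1]$ and $[y,\hat1]$ of $L_j$ are then intervals of $P_j$, hence spherical.

Thus $L_0$ zips to $L_t$. Since $L_t$ is spherical, Lemma~\ref{le:unzip} and downward induction show that $L_0$ is spherical, and it has rank $r$.
Finally, $F_0$ is an order filter in $B_n$, so the complements of its members form a simplicial complex $\Sigma$ on at most $n$ vertices.
The face lattice of $\Sigma$ is dual to $L_0$, and its barycentric subdivision is $\De(\ol{L_0})$.
\end{proof}

\begin{Remark}
For the Bruhat order and matchings read off from a reduced word for $v$, the map $\pi_0$ takes a subword to its Demazure product; it was studied by Armstrong and Hersh~\cite{Armstrong-Hersh}.
In that case, $\Sigma$ is the boundary of a subword complex of Knutson and Miller~\cite{K-M}.
\end{Remark}

\section{Prefixes and chains} \label{se:prefix}

We now turn to properties that are specific to Coxeter groups.
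The aim is to show that few prefixes of a given element can lie slightly below another given element.

For a fixed Coxeter group, there is a bound on the number of pairwise intersecting walls; see Niblo and Reeves~\cite{N-R}.
Dihedral groups show that no such bound depends on the rank alone. The first lemma will imply that they are the only obstruction.

\begin{Lemma} \label{le:roots}
There are no three linearly independent roots whose pairwise products all lie in the open interval $(0.9,1)$.
\end{Lemma}

\begin{proof}
Suppose $\alpha$, $\beta$, and $\gamma$ are such roots, and let $W'$ be generated by their reflections.
By Lemma~\ref{le:dyer}(i), $W'$ has three simple roots $\alpha_1,\alpha_2,\alpha_3$, which form a basis of the span of $\alpha$, $\beta$, and $\gamma$.
The group generated by $s_\alpha$ and $s_\beta$ is finite, hence conjugate into a finite standard parabolic subgroup of $W'$.
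In a finite reflection group, any subspace spanned by roots can be moved to one spanned by simple roots.
We may therefore assume that $\alpha$ and $\beta$ lie in the plane $\Pi$ spanned by $\alpha_1$ and $\alpha_2$, and that $\langle\alpha_1,\alpha_2\rangle=-\cos\theta$, where $\theta=\pi/m$ with $m$ finite.

The plane $\Pi$ is euclidean, and the angle $\varphi$ between $\alpha$ and $\beta$ is a multiple of $\theta$.
Since $\cos\varphi>0.9$, we get $\sin^2\theta \leq \sin^2\varphi<0.19$.
Let $p$ be the orthogonal projection onto $\Pi$. With $X=\langle\gamma,\alpha\rangle$ and $Y=\langle\gamma,\beta\rangle$,
\[
|p\gamma|^2=\frac{X^2+Y^2-2XY\cos\varphi}{\sin^2\varphi}=\frac{(X-Y)^2}{\sin^2\varphi}+\frac{2XY}{1+\cos\varphi}.
\]
Consequently,
\begin{equation} \label{eq:small}
|p\gamma|^2\sin^2\theta<0.01+0.19 \cdot \frac{2}{1.9}<\frac14.
\end{equation}

If $\alpha_3$ were orthogonal to $\Pi$, we would have $\gamma=\pm\alpha_3$ and $X=0$.
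Hence the non-positive numbers $X'=\langle\alpha_3,\alpha_1\rangle$ and $Y'=\langle\alpha_3,\alpha_2\rangle$ are not both zero, and one of them is at most $-1/2$. Thus
\[
|p\alpha_3|^2=\frac{X'^2+Y'^2+2X'Y'\cos\theta}{\sin^2\theta} \geq \frac{1}{4\sin^2\theta}>1.
\]
Let $a$ be the coefficient of $\alpha_3$ in $\gamma$. Since $a \neq 0$, we have $|a| \geq 1$.\footnote{Non-zero coefficients of positive roots are at least $1$; compare \cite{Brink}. The induction in \cite[Section~5.4]{Humphreys} reduces this to rank two, where the coefficients have the form $\sin(k\pi/m)/\sin(\pi/m)$, $k$, or $\sinh(kt)/\sinh t$ for integers $k$.}
Taking norms in $\gamma-p\gamma=a(\alpha_3-p\alpha_3)$ gives
\[
|p\gamma|^2-1=a^2(|p\alpha_3|^2-1) \geq |p\alpha_3|^2-1.
\]
Hence $|p\gamma|^2\sin^2\theta \geq 1/4$, contradicting \eqref{eq:small}.
\end{proof}

From now on, fix $r \geq 1$ and put $D=2(21r)^r$ and $K=1+D+\cdots+D^r$.

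\begin{Lemma} \label{le:degree}
Suppose $W$ has rank at most $r$. A prefix $z$ of $u$ covers at most $D$ prefixes of $u$ in the Bruhat order.
\end{Lemma}

\begin{proof}
Let $\Gamma$ be the set of positive roots $\beta$ such that $s_\beta z$ is a prefix of $u$ covered by $z$.
Consider a plane spanned by two elements of $\Gamma$, its dihedral reflection subgroup $W'$, and the map $w \mapsto w'$ of Lemma~\ref{le:dyer}(ii).
This map takes prefixes of $u$ to prefixes of $u'$.
It is also a bijection $W'z \to W'$, and for a reflection $t \in W'$ we have $tw<w$ if and only if $tw'<w'$ in $W'$.
If $\beta \in \Gamma$ lies in the plane, it follows that $z'$ covers $s_\beta z'$ in $W'$, since a longer saturated chain between them would lift to a chain in $W$.

An element of a dihedral group covers at most two elements. Hence any three elements of $\Gamma$ are linearly independent.
Furthermore, $u'$ has two distinct prefixes of the same length, so $W'$ is finite.
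Hence $|\langle\beta,\gamma\rangle|<1$ for all distinct $\beta,\gamma \in \Gamma$.

Among the bases of the span of $\Gamma$ that are contained in $\Gamma$, choose one, $\beta_1,\ldots,\beta_k$, whose determinant has maximal absolute value. Here $k \leq r$.
By Cramer's rule, every element of $\Gamma$ has all its coordinates in $[-1,1]$ with respect to this basis.
Divide $[-1,1]^k$ into $(21r)^k$ cubes of side $2/(21r)$, and assign each $\beta \in \Gamma$ to a cube containing $(\langle\beta,\beta_1\rangle,\ldots,\langle\beta,\beta_k\rangle)$.
If $\beta$ and $\gamma$ are assigned to the same cube, then
\[
1-\langle\beta,\gamma\rangle=\langle\beta-\gamma,\beta\rangle \leq \frac{2k}{21r}<0.1.
\]
By Lemma~\ref{le:roots}, each cube receives at most two roots.
\end{proof}

For finite groups, part (ii) of the next lemma is contained in Bj\"orner and Wachs' theory of generalised quotients~\cite{B-W_quotients}.

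\begin{Lemma} \label{le:prefix}
Let $u,x \in W$.
\begin{itemize}
\item[(i)] If $s \in S$ and $z$ are prefixes of $u$, then so is $z^+=\max(z,sz)$.
\item[(ii)] Any two prefixes $y \leq z$ of $u$ are joined by a saturated Bruhat chain consisting of prefixes of $u$.
\item[(iii)] The set of prefixes $z$ of $u$ with $z \leq x$ has a maximum.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) Assume $sz>z$, and let $\alpha$ be the simple root of $s$. Then $N(sz)=\{\alpha\} \cup sN(z)$, and $\alpha \in N(u)$.
For $\gamma \in N(z)$, consider $s\gamma=\gamma-2\langle\gamma,\alpha\rangle\alpha$.
If $\langle\gamma,\alpha\rangle \leq 0$, then $u^{-1}s\gamma$ is negative because $u^{-1}\gamma$ and $u^{-1}\alpha$ are.
Otherwise, $z^{-1}s\gamma$ is negative because $z^{-1}\alpha$ is positive. In both cases, $s\gamma \in N(u)$.

For the other two parts, note that if $su<u$, then $p \mapsto p^+=sp$ is a bijection from the prefixes of $su$ to the prefixes $z$ of $u$ with $z=z^+$.

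(ii) We induct on $\ell(z)$. Choose $s \in S$ with $sz<z$; it is a prefix of $u$.
By (i) and the lifting property, $y^+$ is a prefix of $u$ with $y^+ \leq z$. Since $y^+$ equals or covers $y$, we may assume $y=y^+$.
Then $y^- \leq z^-$ are prefixes of $su$.
Join them by a saturated chain of prefixes of $su$, and apply $p \mapsto p^+$.

(iii) We induct on $\ell(x)$. Choose $s \in S$ with $sx<x$.
If $su>u$, every prefix $z$ of $u$ satisfies $z=z^-$. Then $z \leq x$ if and only if $z \leq sx$, and we are done.
If $su<u$, let $p$ be the maximum prefix of $su$ below $sx$. Then $p^+ \leq x$ is a prefix of $u$.
For any prefix $z \leq x$ of $u$, (i) shows that $z^-$ is a prefix of $su$. Since $z^- \leq sx$, we get $z^- \leq p$, and hence $z \leq z^+ \leq p^+$.
\end{proof}

\begin{Cor} \label{co:width}
Suppose $W$ has rank at most $r$, and let $u,x \in W$. At most $K$ prefixes $z$ of $u$ satisfy $z \leq x$ and $\ell(x)-\ell(z) \leq r$.
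\end{Cor}

\begin{proof}
By Lemma~\ref{le:prefix}, each such $z$ is reached from the maximum prefix below $x$ by descending along at most $r$ cover relations between prefixes of $u$.
By Lemma~\ref{le:degree}, there are at most $D$ choices at each step.
\end{proof}

We can now count chains. The point is that it suffices to record every third deleted letter.

\begin{Thm} \label{th:chains}
Let $k=\lfloor r/3 \rfloor$. A Bruhat interval of type $(n,r)$ has at most $Kn$ atoms and at most $r!\,2^{k+1}(Kn)^k$ maximal chains.
\end{Thm}

\begin{proof}
By Lemma~\ref{le:rank}, we may assume that the interval $[u,v]$ lies in a group of rank at most $r$.
Fix a reduced word $s_1 \cdots s_n$ for $v$.
As in \cite{B-W}, a maximal chain, read from the top, arises in a unique way by deleting $r$ letters one at a time so that every intermediate word is reduced.

For a position $p$, let $y(p)$ be the product of the letters to the left of $p$ that are never deleted.
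This is a prefix of $u$ which lies below $s_1 \cdots s_{p-1}$ and has length at least $p-1-r$.
By Corollary~\ref{co:width}, there are at most $Kn$ possibilities for the pair $(p,y(p))$ as the chain varies.
If $p$ is the position deleted last, the atom in the chain is $y(p)s_py(p)^{-1}u$. This proves the first assertion.

Let $p_1<\cdots<p_r$ be the deleted positions, and record the pairs $(p_{3j},y_j)$ for $1 \leq j \leq k$, where $y_j=y(p_{3j})$.
There are at most $(Kn)^k$ records.
Fix one, let $y_0$ be the identity, and let $y_{k+1}=u$.
Removing the letters in the recorded positions cuts the word into $k+1$ factors, with products $x_0,\ldots,x_k$, say.
Each factor contains at most two deleted letters, and the remaining letters in factor $j$ have product $y_j^{-1}y_{j+1}$.

Factors of reduced words are reduced. Hence the deletions in factor $j$ describe a maximal chain in $[y_j^{-1}y_{j+1},x_j]$, and that chain determines their positions.
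This interval is determined by the record and has length at most two, so it has at most two maximal chains.
Thus at most $2^{k+1}$ sets $\{p_1,\ldots,p_r\}$ are compatible with the record. Each set can be deleted in at most $r!$ orders.
\end{proof}

\section{Main results} \label{se:main}

We begin with the explicit bound. An asterisk denotes the dual poset.

\begin{Thm} \label{th:cyclic}
Let $u<v$ in a zircon, with $\rk(v)=n$ and $\rk(v)-\rk(u)=r \geq 3$. Then
\[
\Psi([u,v]) \leq \Psi(C(n,r-1)^*).
\]
In particular, this holds for every Bruhat interval of type $(n,r)$.
\end{Thm}

\begin{proof}
Let $P$ be the face lattice of the sphere in Theorem~\ref{th:sphere}.
By Theorem~\ref{th:reading} and Lemma~\ref{le:cd}(i), $\Psi([u,v]) \leq \Psi(P^*)$. Now apply Lemma~\ref{le:cd}(iii).
\end{proof}

\begin{Cor} \label{co:reading}
Reading's conjecture is true for $r \leq 4$ and false for every $r \geq 5$.
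\end{Cor}

\begin{proof}
For $r \leq 2$, the cd-index is always $\cc^{r-1}$.
In dimensions two and three, cyclic and stacked polytopes with $n$ vertices have the same cd-index, so Theorem~\ref{th:cyclic} covers $r=3$ and $r=4$.

For $r \geq 5$, let $W$ have generators $a,b,s_1,\ldots,s_{r-2}$, where the $s_i$ commute with each other, $a$ commutes with $b$, and all other labels are $\infty$.
Put $u=s_1 \cdots s_{r-2}$ and $v=uabu$. Then $[u,v]$ has type $(2r-2,r)$.
For each of the $2^{r-2}$ prefixes $y$ of $u$, the elements $y \cdot a \cdot y^{-1}u$ and $y \cdot b \cdot y^{-1}u$ are atoms.
They are all distinct, since reduced words for an element of $W$ differ only by commutations. This gives $2^{r-1}$ atoms.

A dual stacked $(r-1)$-polytope with $n$ facets is obtained from a simplex by $n-r$ vertex truncations, so it has $r+(n-r)(r-2)$ vertices.
For $n=2r-2$, this number is $r+(r-2)^2<2^{r-1}$.
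Hence the coefficient of $\dd\cc^{r-3}$ exceeds the conjectured bound.
\end{proof}

Consider now a monomial $w=\cc^{a_0}\dd\,\cc^{a_1}\dd\cdots\dd\,\cc^{a_t}$ of degree $r-1$, where $t \geq 1$. Define
\begin{align*}
g(w) &= \max(a_0+2,\ a_1+3,\ \ldots,\ a_{t-1}+3,\ a_t+2), \\
\eps(w) &= \min(\lfloor r/3 \rfloor,\ r-g(w)).
\end{align*}
Note that $\eps(w) \geq 1$.
Let $\psi_w(n)$ be the maximum coefficient of $w$ in the cd-index of a Bruhat interval of type $(n,r)$, taken over all Coxeter groups.
The monomial $\cc^{r-1}$ is left out since its coefficient is always $1$.

\begin{Thm} \label{th:growth}
For every $r \geq 3$, there are constants $c,C>0$ such that
\[
c\,n^{\eps(w)} \leq \psi_w(n) \leq C\,n^{\eps(w)}
\]
for all $n \geq r$ and all monomials $w \neq \cc^{r-1}$ of degree $r-1$.
\end{Thm}

\begin{proof}
We start with the upper bound.
Let $T$ consist of one of the two positions of each $\dd$ in $w$.
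By the definition of $g(w)$, the choice can be made so that two consecutive elements $i<j$ of $T \cup \{0,r\}$ satisfy $j-i=g(w)$.
The word $m_T$ occurs in the expansion of $w$.
By Lemma~\ref{le:cd}(i), the coefficient of $w$ in $\Psi([u,v])$ is therefore at most $h_T$, and $h_T \leq f_T$.

On one hand, $f_T$ is at most the number of maximal chains, which is $O(n^{\lfloor r/3 \rfloor})$ by Theorem~\ref{th:chains}.
On the other hand, a chain with rank set $T$ is contained in the union of a saturated chain going $i$ steps up from $u$ and one going $r-j$ steps down from $v$.
There are at most $Kn$ choices for each upward step, by Theorem~\ref{th:chains} applied to the intervals $[z,v]$, and at most $n$ for each downward step.
Hence $f_T \leq (Kn)^{r-g(w)}$.

For the lower bound, recall that every polygon is a Bruhat interval \cite{Reading}.
Namely, in the rank $3$ group with all labels $\infty$, let $v_m$ be the product of the first $m \geq 3$ letters of $s_1s_2s_3s_1s_2s_3\cdots$.
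Deleting any three consecutive letters gives $v_{m-3}$, and deleting any single letter leaves a reduced word.
Thus $[v_{m-3},v_m]$ has $m$ coatoms and is isomorphic to $G_m$.

Put $k=\eps(w)$ and $m=3+\lfloor (n-r)/k \rfloor$. Choose integers $m_1,\ldots,m_k \geq m$ with sum $n-r+3k$.
In a direct product of Coxeter groups, we obtain the interval
\begin{equation} \label{eq:I}
I=G_{m_1} \times \cdots \times G_{m_k} \times B_{r-3k}
\end{equation}
of type $(n,r)$. Since $m-2 \geq n/r^2$, it suffices to show that the coefficient of $w$ in $\Psi(I)$ is at least $(m-2)^k$.
Say that a letter $\dd$ has \emph{index} $i$ if it occupies the positions $i$ and $i+1$. There are two cases.

\textbf{Case 1: some $\dd$ in $w$ has index $i$ with $k \leq i \leq r-k-1$.}
Write $I=G_{m_1} \times Q$.
By Lemma~\ref{le:cd}(ii), $w$ occurs in every term of the sum in Corollary~\ref{co:polygon} for which $q$ has rank $i-1$.
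Choosing a vertex or an edge in each of the $k-1$ polygons of $Q$, together with an element of $B_{r-3k}$, produces elements of every rank from $k-1$ to $r-k-2$.
Hence at least $m^{k-1}$ elements of $Q$ have rank $i-1$, as required.

\textbf{Case 2: there is no such $\dd$.}
Since $g(w) \leq r-k$, the first $\dd$ has index at most $r-k-1$, and the last has index at least $k$.
Thus there are two successive letters $\dd$ with indices $i \leq k-1$ and $j \geq r-k$; in particular, $k \geq 2$.
Put $\lambda=i-1$ and $\mu=r-j-2$. Then $0 \leq \lambda,\mu \leq k-2$.
Moreover, $j+1-i \leq g(w) \leq r-k$ gives $\lambda+\mu \geq k-2$.

Write $I=G_{m_1} \times G_{m_2} \times Q$.
Apply Corollary~\ref{co:polygon} to the factor $G_{m_1}$, keeping the terms indexed by $(\hat0,p) \in G_{m_2} \times Q$.
Then apply it to $G_{m_2} \times (\two \times [p,\hat1])$, keeping the terms indexed by $(\hat1,q)$. This yields
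\[
\Psi(I) \geq (m-2)^2\sum_{p \leq q}\Psi(\two \times [\hat0,p])\,\dd\,\Psi(B_2 \times [p,q])\,\dd\,\Psi(\two \times [q,\hat1]),
\]
where $p,q \in Q$. By Lemma~\ref{le:cd}(ii), $w$ occurs in every term for which $p$ has rank $\lambda$ and $q$ has corank $\mu$.
Let $p$ be a vertex in each of the first $\lambda$ polygons of $Q$ and $\hat0$ in the other factors.
Let $q$ be an edge in each of the last $\mu$ polygons and $\hat1$ in the other factors.
Whenever both are chosen in the same polygon, we require them to be incident.
Since $\lambda+\mu \geq k-2$, each of the $k-2$ polygons offers at least $m$ choices.
This gives at least $m^{k-2}$ pairs, and the proof is complete.
\end{proof}

\begin{Remark}
If $r \geq 6$, then $\eps(w) \geq 2$ unless $w$ is $\dd\cc^{r-3}$ or $\cc^{r-3}\dd$.
For all the other monomials $w \neq \cc^{r-1}$, the bound in Reading's conjecture is thus exceeded by an unbounded factor.
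\end{Remark}

\section{Kazhdan--Lusztig polynomials} \label{se:kl}

Barkley and Gaetz~\cite{B-G} showed that the coefficient of $q$ in the Kazhdan--Lusztig polynomial $P_{u,v}$ is unbounded outside finite and affine types.
Theorem~\ref{th:chains} tells us how fast the coefficients can grow when the length of the interval is fixed.
We use the notation of \cite[Chapter~5]{B-B}.

\begin{Cor} \label{co:kl}
Fix $r \geq 3$. Over all Bruhat intervals $[u,v]$ of type $(n,r)$, each of the following has a maximum of order $n^{\lfloor r/3 \rfloor}$:
the number of elements, the number of maximal chains, and the largest coefficient of $P_{u,v}$.
\end{Cor}

\begin{proof}
The first two assertions follow from Theorem~\ref{th:chains} and the interval \eqref{eq:I} with $k=\lfloor r/3 \rfloor$.

Let $\|f\|$ be the sum of the absolute values of the coefficients of $f$.
If $sy<y$, then $R_{x,y}$ equals $R_{sx,sy}$ or $(q-1)R_{x,sy}+qR_{sx,sy}$, according as $sx<x$ or $sx>x$.
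By induction on $\ell(y)$, $\|R_{x,y}\| \leq 3^{\ell(y)-\ell(x)}$.
For $x<v$, we have
\begin{equation} \label{eq:kl}
q^{\ell(v)-\ell(x)}P_{x,v}(q^{-1})-P_{x,v}(q)=\sum_{x<z \leq v}R_{x,z}(q)P_{z,v}(q),
\end{equation}
and the degree bound on $P_{x,v}$ prevents cancellation on the left.
Iterating, we find that $\|P_{u,v}\|$ is at most $3^r$ times the number of chains from $u$ to $v$, hence at most $6^r$ times the number of maximal chains.

Conversely, if $[u,v] \cong G_m$, then \eqref{eq:kl} gives $P_{u,v}=1+(m-\rho)q$, where $\rho$ is the coefficient of $q$ in $R_{u,v}$, so that $|\rho| \leq 27$.
Kazhdan--Lusztig polynomials are multiplicative over direct products.
Hence, for the interval \eqref{eq:I}, the coefficient of $q^k$ has order $n^k$.
\end{proof}

\section{Open questions} \label{se:questions}

The constant $K$ is certainly far from optimal, and Theorem~\ref{th:growth} says nothing about leading terms.
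The first case in which the exact maximum is unknown is $r=5$.

\begin{Ques}
Does $\psi_w(n)/n^{\eps(w)}$ converge? What is the largest number of atoms in a Bruhat interval of type $(n,5)$?
\end{Ques}

For intervals in zircons, Theorem~\ref{th:cyclic} gives the exponent $\lfloor (r-1)/2 \rfloor$.
The improvement to $\lfloor r/3 \rfloor$ uses roots and factors of reduced words, neither of which is available in that generality.

\begin{Ques}
Can intervals of length $r$ below elements of rank $n$ in zircons have more than $O(n^{\lfloor r/3 \rfloor})$ elements?
\end{Ques}

The Kazhdan--Lusztig polynomials of the intervals \eqref{eq:I} have degree at most $\lfloor r/3 \rfloor$, whereas the degree bound allows $\lfloor (r-1)/2 \rfloor$.

\begin{Ques}
For $r/3<i<r/2$, what is the order of growth of the largest coefficient of $q^i$ in $P_{u,v}$ over intervals of type $(n,r)$?
\end{Ques}

\end{document}
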